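# Reversal potentials in Poisson–Nernst–Planck models with general valences, permanent charges and mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mofidi and Liu proved that the zero-Debye-length limit of the classical Poisson–Nernst–Planck (PNP) model has a unique reversal potential when there are two species with $z_1=-z_2$ and one block of constant permanent charge. We prove uniqueness for two species with arbitrary valences, any bounded permanent charge and variable diffusion coefficients. For one block, we prove it for any number of species of valences $\pm z$ with arbitrary diffusion constants. Both results also hold for small positive Debye length. In contrast, uniqueness in the limit problem can fail for three monovalent species and a nonnegative step charge. We also prove two conjectures of Mofidi and Liu, for all valences: the reversal potential is monotone in the permanent charge, and the zero-current flux has exactly one critical point.

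## 1. Introduction

### 1.1 The model

We study the quasi-one-dimensional PNP model of [9] with $N$ species. Let $h$ be the cross-sectional area and $H(x)=\int_0^x h^{-1}$. Use the coordinate $s=H(x)/H(1)\in[0,1]$, and absorb $H(1)$ into the constant fluxes $J_k$. The equations become

$$-\varepsilon^2\phi''=\omega\Big(\sum_k z_kc_k+Q\Big),\qquad D_kc_k\mu_k'=-J_k,\qquad \mu_k=z_k\phi+\ln c_k, \tag{1}$$

where $\omega=(H(1)h)^2$. The boundary conditions are

$$\mu_k(0)=z_kV+\ln l_k,\qquad \mu_k(1)=\ln r_k, \tag{2}$$

together with $\phi(0)=V$ and $\phi(1)=0$ if $\varepsilon>0$.

Throughout, $Q\in L^\infty(0,1)$, and $\omega,D_k$ are measurable and bounded between positive constants. We assume $z_k\ne0$, $l_k,r_k>0$ and $\sum z_kl_k=\sum z_kr_k=0$.

A *state* is a solution, almost everywhere, with $\phi$ bounded and each $\mu_k$ Lipschitz. A *limit state* is a state with $\varepsilon=0$. For step functions $Q$, the limit problem is the zeroth-order problem of [2, 4, 9]: the slow orbits there are electroneutral, and the fast layers conserve each $\mu_k$.

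The current is $I=\sum z_kJ_k$. A *reversal potential* $V_{\rm rev}$ is the value of $V$ at a state with $I=0$. We call $Q=q\mathbf 1_{(\alpha,\beta)}$, with $0<\alpha<\beta<1$, a *block*.

### 1.2 Previous results

Eisenberg, Liu and Xu [3] derived equations for the reversal potential for a block and $N$ species with *equal* diffusion constants. Liu and Xu [5] analysed $N$ species with $Q=0$.

For unequal diffusion constants, Mofidi and Liu [9] treated the case

$$\varepsilon=0,\qquad N=2,\qquad z_1=-z_2,\qquad Q\text{ a block}. \tag{ML}$$

They proved that $V_{\rm rev}$ exists, is unique, and is monotone in $D_2/D_1$. They proved monotonicity in $q$ when $(D_2-D_1)q\ge0$ and conjectured it for all $q$ [9, §4.1]. They also conjectured that their quantity $A(q)$, equivalently the zero-current flux, has a unique critical point [9, §3.1]. They left unequal valences and $N>2$ open.

The monotonicity conjecture is restated, with numerical evidence, in [8]. Mofidi [7] studies $A$ further and gives conditions for uniqueness of the reversal charge. Both papers stay within (ML), so any overlap with Theorems 2 and 3 below is confined to that case. I know of no uniqueness theorem for reversal potentials beyond (ML) that allows both unequal diffusion coefficients and charges of arbitrary size.

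At *prescribed voltage*, layered charges can produce several steady states even for two species (Rubinstein [10], Alabau [1]). The parametrisation by fluxes in Sections 5 and 6, and the idea of a layered counterexample, come from that literature.

### 1.3 New results

A mixture has *type $(a,b)$* if all cations have valence $a>0$ and all anions have valence $-b<0$. Every two-species system has such a type, and we label its cation by 1. Put

$$\ell=a\sum_{z_k>0}l_k,\qquad r=a\sum_{z_k>0}r_k,\qquad E_+=-\frac1a\ln\frac\ell r,\qquad E_-=\frac1b\ln\frac\ell r .$$

Theorems 1–5 concern $\varepsilon=0$.

**Theorem 1 (two species).** Let $N=2$, with arbitrary $a,b,Q(s),D_1(s),D_2(s)$. There is exactly one zero-current limit state. If $\ell\neq r$, then $V_{\rm rev}$ lies strictly between $E_+$ and $E_-$, and replacing $D_2$ by $e^\eta D_2$ gives $(\ell-r)\,\partial_\eta V_{\rm rev}>0$.

**Theorem 2 (monotonicity in the charge).** Let $N=2$, with arbitrary $a,b$, constant $D_1,D_2$, and $\ell\ne r$. Let $Q=q\widehat Q$, where $\widehat Q\ge0$ is any nonzero element of $L^\infty$. Then

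$$(\ell-r)\,\partial_qV_{\rm rev}>0\quad\text{for all }q\in\mathbb R,\qquad \lim_{q\to\pm\infty}V_{\rm rev}=E_\mp .$$

Consequently, a given $V$ is the reversal potential for some $q$ if and only if it lies strictly between $E_+$ and $E_-$, and that $q$ is unique.

**Theorem 3 (the flux).** In Theorem 2, let $Q$ be a block. Then the zero-current flux $|J_1(q)|$ has exactly one critical point $q_*$, a nondegenerate global maximum. For some $c_*$ between $\ell$ and $r$,

$$q_*=c_*\Big[(D_1/D_2)^{b/(a+b)}-(D_1/D_2)^{-a/(a+b)}\Big].$$

**Theorem 4 (any number of species).** Consider a mixture of type $(a,b)$ with arbitrary $N$, arbitrary diffusion constants, and a block with $(b-a)q\ge0$. For every $V\in\mathbb R$ there is exactly one limit state. It depends smoothly on $V$, and

$$\partial_V(z_kJ_k)>0\qquad\text{for every }k.$$

In particular, there is exactly one reversal potential.

If $a=b$, as for Na⁺/K⁺/Cl⁻, there is no restriction on $q$. The theorem also covers, for example, Ca²⁺/Ba²⁺/Cl⁻ in a negatively charged channel. The block cannot be replaced by a general charge of one sign:

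**Theorem 5 (non-uniqueness).** For $(z_1,z_2,z_3)=(1,1,-1)$, there are diffusion constants, electroneutral baths, and a nonnegative step function $Q$ vanishing near both ends, for which there are at least two distinct reversal potentials.

Thus $N=2$ is optimal in Theorem 1.

**Theorem 6 (positive Debye length).**

(a) For all $N$, all valences, all $Q$ and $D_k(s)$, and every $\varepsilon\ge0$, a reversal potential exists.

(b) Under the hypotheses of Theorem 1 or Theorem 4, there is $\varepsilon_0>0$ such that (1)–(2) has exactly one zero-current state for $0<\varepsilon<\varepsilon_0$. Its reversal potential converges to the limiting one as $\varepsilon\to0$.

Part (a) adapts the standard Gummel fixed-point argument [6]. In (b), uniqueness holds among all states, not only those near a singular orbit.

## 2. Reduction to a scalar equation

In the Slotboom variables $C_k=e^{\mu_k}$, the Nernst–Planck equations and (2) are equivalent to

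$$C_k(s)=r_k+J_k\int_s^1\frac{e^{z_k\phi}}{D_k},\qquad J_k=\frac{l_ke^{z_kV}-r_k}{\int_0^1e^{z_k\phi}/D_k}. \tag{3}$$

We use two symmetries. *Reflection* $s\mapsto1-s$, with a shift of $\phi$, exchanges the baths and changes the signs of $V$ and $J_k$. *Conjugation* changes the signs of $z_k,\phi,V,Q$, and so exchanges $a$ and $b$.

Let $\varepsilon=0$ and let the mixture have type $(a,b)$. Assume that $N=2$ or that the $D_k$ are constant. Set

$$p=a\sum_{z_k>0}c_k,\qquad n=b\sum_{z_k<0}c_k,\qquad X=\frac np,\qquad \sigma=\frac{ab}{a+b},$$

$$u_1=\sigma\Big(\phi+\frac{\ln p}a\Big),\qquad u_2=\sigma\Big(\phi-\frac{\ln n}b\Big),\qquad \xi=u_1-u_2=\frac{b\ln p+a\ln n}{a+b}.$$

Up to a constant factor, $e^\xi$ is the mean activity of classical Donnan theory. Since $e^{au_1/\sigma}=a\sum_{z_k>0}C_k$ and $e^{-bu_2/\sigma}=b\sum_{z_k<0}C_k$, the functions $u_1,u_2,\xi$ are Lipschitz, even where $Q$ jumps.

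Electroneutrality reads $n-p=Q$. Therefore

$$p=e^\xi X^{-\frac a{a+b}},\qquad n=e^\xi X^{\frac b{a+b}},\qquad Qe^{-\xi}=f(X):=X^{\frac b{a+b}}-X^{-\frac a{a+b}}. \tag{4}$$

The map $f:(0,\infty)\to\mathbb R$ is an increasing diffeomorphism with $f(1)=0$. So $p$ and $n$ are smooth positive functions of $(e^\xi,Q)$, homogeneous of degree one. At fixed $Q$ we have $dp=dn$, which gives

$$m_1:=\partial_\xi\ln p=\frac{(a+b)X}{a+bX},\qquad m_2:=\partial_\xi\ln n=\frac{a+b}{a+bX}. \tag{5}$$

Thus $m_1$ increases with $X$, $m_2$ decreases with $X$, and both equal 1 at $X=1$.

Put $i_1=\sigma\sum_{z_k>0}J_k/D_k$ and $i_2=-\sigma\sum_{z_k<0}J_k/D_k$. By (3), $u_1'=-i_1/p$ and $u_2'=-i_2/n$. Hence

$$\xi'=\frac{i_2}n-\frac{i_1}p,\qquad \xi(0)=\ln\ell,\qquad \xi(1)=\ln r, \tag{6}$$

$$\sigma(V-E_+)=\int_0^1\frac{i_1}p,\qquad \sigma(V-E_-)=\int_0^1\frac{i_2}n. \tag{7}$$

Conversely, a solution of (6) determines exactly one limit state. Define $p,n$ by (4) and $V$ by (7). Define $u_1$ by $u_1'=-i_1/p$ and $u_1(1)=\sigma a^{-1}\ln r$. This determines $\phi$, and for $N=2$ we are done.

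For a mixture with constant $D_k$ and constant $i_1,i_2$, define $C_k>0$ and $J_k$ by (3). The functions $a\sum_{z_k>0}C_k$ and $pe^{a\phi}$ have the same boundary values, and each has derivative a constant multiple of $e^{a\phi}$. They therefore coincide. The same holds for the anions, so we obtain a limit state with the given $i_1,i_2$.

**Lemma 7.** Let $\rho(s,\xi)>0$ be measurable in $s$ and smooth in $\xi$. Suppose that $\rho$, $1/\rho$ and the $\xi$-derivatives of $\rho$ are bounded for $\xi$ in compact sets. Then

$$\xi'=-J\rho(s,\xi),\qquad \xi(0)=\ln\ell,\qquad \xi(1)=\ln r$$

has exactly one solution $(J,\xi)$, and $J$ has the sign of $\ell-r$. Moreover, $\partial_J\xi(1)<0$ for the initial value problem.

*Proof.* Every solution is monotone, so it stays between $\ln\ell$ and $\ln r$. We may therefore modify $\rho$ outside a neighbourhood of that interval so that the bounds hold globally. For the initial value problem, $\xi(1)\to\mp\infty$ as $J\to\pm\infty$, and

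$$\partial_J\xi(1)=-\int_0^1\rho\,\exp\Big(-J\int_s^1\rho_\xi\Big)ds<0 .$$

Finally, $J=0$ gives $\xi(1)=\ln\ell$. ∎

By the implicit function theorem, the solution depends smoothly on the parameters $q$ and $\eta$ used below.

**Proof of Theorem 1.** Zero current means $aJ_1=bJ_2=:J$. Then (6) is the problem of Lemma 7, with

$$\rho=\frac{\sigma}{aD_1p}+\frac\sigma{bD_2n}.$$

This proves existence and uniqueness. For the remaining claims we may assume $\ell>r$, by reflection. Then $P_1=i_1/p$ and $P_2=-i_2/n$ are positive, and (7) gives $E_+<V<E_-$.

Write $\delta=\partial_\eta$, $v=\delta\xi$ and $\kappa=\delta J/J$. Then $\delta P_1=P_1(\kappa-m_1v)$ and

$$v'=(P_1m_1+P_2m_2)v+(1-\kappa)P_2-\kappa P_1,\qquad v(0)=v(1)=0 .$$

The forcing term cannot have one strict sign throughout, so $0<\kappa<1$. Let $T$ solve

$$T'=P_1m_1(1-T)-P_2m_2T,\qquad T(0)=\tfrac12 .$$

Then $0<T<1$, and

$$\delta P_1+(Tv)'=\kappa(1-T)P_1+(1-\kappa)TP_2>0 .$$

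Integrating and using (7) gives $\delta V>0$. ∎

## 3. Proof of Theorem 2

By the two symmetries, we may assume $\ell>r$ and $q\ge0$. Put $\lambda=bD_2/(aD_1+bD_2)\in(0,1)$. At zero current, $i_1=\lambda j$ and $i_2=-(1-\lambda)j$, where $j>0$ is a fixed multiple of $J_1$. Equations (6) and (7) become

$$-\xi'=R:=j\Big(\frac\lambda p+\frac{1-\lambda}n\Big),\qquad \sigma(V-E_+)=\lambda\ln\frac\ell r+\lambda(1-\lambda)W, \tag{8}$$

where

$$W=\int_0^1\frac{jQ}{pn}=\int_0^1Rg,\qquad g=\frac{X-1}{\lambda X+1-\lambda}.$$

We must show $\partial_qW>0$. At $q=0$ we have $\partial_qW=j\int\widehat Qe^{-2\xi}>0$.

Now let $q>0$. Then $X\ge1$, and $g>0$ exactly where $\widehat Q>0$.

**Step 1: linearisation.** Write $\delta=q\,\partial_q$, and set $v=1-\delta\xi$ and $\kappa=1-\delta j/j$. Homogeneity and (5) give $\delta\ln p=1-m_1v$ and $\delta\ln n=1-m_2v$. Hence

$$v'=R(mv-\kappa),\qquad v(0)=v(1)=1,\qquad \delta W=\int_0^1Rg\,(Mv-\kappa),$$

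where

$$m=\frac{\lambda Xm_1+(1-\lambda)m_2}{\lambda X+1-\lambda},\qquad M=m_1+m_2=\frac{(a+b)(X+1)}{a+bX}.$$

Put $M_\infty=(a+b)/b$. Since $m_2\le m_1$, we have

$$0<m\le m_1<\min(M,M_\infty).$$

The derivative of $v\exp(-\int_0^sRm)$ has the sign of $-\kappa$. This function equals 1 at $s=0$ and lies in $(0,1)$ at $s=1$. So $\kappa>0$, and $v>0$ on $[0,1]$.

Let $w=\kappa/v$. For every continuous function $\Phi$,

$$\delta W=\int_0^1Rv\,g\,(M-w),\qquad \int_0^1Rv\,\Phi(w)(m-w)=0. \tag{9}$$

The second identity holds because its left side is $\int_0^1\Phi(\kappa/v)\,v'$, and $v(0)=v(1)$.

**Step 2: the case $a\le b$.** Here $M\ge M_\infty>m$. Taking $\Phi(w)=\max(w-M_\infty,0)$ in (9) shows that $w\le M_\infty$.

On the set $\{w=M_\infty\}$ the function $v$ is constant, so $v'=0$ almost everywhere on it. But there $v'=Rv(m-M_\infty)<0$, so this set is null. Thus $w<M$ almost everywhere, and $\delta W>0$.

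**Step 3: the case $a>b$.** As $X$ runs over $[1,\infty)$, $M$ increases strictly from 2 to $M_\infty$, and $g$ increases strictly from 0 to $1/\lambda$. Define $\Phi$ by $\Phi(M(X))=g(X)$. Extend it by 0 on $(-\infty,2]$ and by $1/\lambda$ on $[M_\infty,\infty)$. It is continuous and nondecreasing.

Subtracting the two identities in (9) gives

$$\delta W=\int_0^1Rv\Big[\big(\Phi(M)-\Phi(w)\big)(M-w)+\Phi(w)(M-m)\Big].$$

Both terms in the bracket are nonnegative. Where $\widehat Q>0$ we have $M>2$. There the first term is positive if $w\le2$, and the second is positive if $w>2$. So $\delta W>0$.

**Step 4: limits.** We have $p^bn^a\le\ell^{a+b}$ and $n\ge q\widehat Q$, so $\int1/p\to\infty$ as $q\to+\infty$. By (8), $\lambda j\int1/p\le\ln(\ell/r)$, and hence $j\to0$. Since $n\ge e^\xi\ge r$, (7) gives

$$0<\sigma(E_--V)\le j/r\to0 .$$

By conjugation, $j\to0$ and $V\to E_+$ as $q\to-\infty$. ∎

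## 4. Proof of Theorem 3

Assume $\ell>r$, and keep the notation $\lambda,j$, now for all $q\in\mathbb R$. With $c=e^\xi$, equation (8) reads $K(Q/c)\,c'=-j$, where $K$ is defined by

$$\frac1{K(f(X))}=\lambda X^{\frac a{a+b}}+(1-\lambda)X^{-\frac b{a+b}} .$$

The right side has positive second derivative in $\ln X$, and its minimum is at $X=D_1/D_2$. Put $t_*=f(D_1/D_2)$. Then $K'(t)$ has the sign of $t_*-t$, and $K''(t_*)<0$.

Let $A=c(\alpha)$ and $B=c(\beta)$, so that $\ell>A>B>r$. Since $K(0)=1$,

$$A=\ell-\alpha j,\qquad B=r+(1-\beta)j,\qquad \int_B^AK(q/c)\,dc=(\beta-\alpha)j. \tag{10}$$

Differentiating in $q$ gives

$$\big[\beta-\alpha+\alpha K(q/A)+(1-\beta)K(q/B)\big]\frac{dj}{dq}=S(q):=\int_B^AK'(q/c)\frac{dc}c .$$

At a critical point of $j$, we have $S=0$ and $dA/dq=dB/dq=0$. Moreover, $d^2j/dq^2$ has the sign of $dS/dq$ there.

Suppose the critical point is $q=0$. Then $K'(0)=0$, so $t_*=0$ and

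$$\frac{dS}{dq}=K''(0)\Big(\frac1B-\frac1A\Big)<0.$$

Suppose instead that it is some $q\ne0$. Then $S=\int_{q/A}^{q/B}K'(t)\,dt/t=0$, so $t_*$ lies strictly between $q/A$ and $q/B$. For either sign of $q$, it follows that

$$\frac{dS}{dq}=\frac{K'(q/B)-K'(q/A)}q<0 .$$

Every critical point is therefore a nondegenerate local maximum, so there is at most one. A global maximum exists because $j>0$ and $j\to0$ as $q\to\pm\infty$. In both cases above, $q_*=c_*t_*$ with $c_*\in(B,A)$. ∎

**Comparison with [9].** Let $a=b=z$, $q=2Q_0$ and $\theta=2\lambda-1=(D_2-D_1)/(D_2+D_1)$. Then

$$K(q/c)=\frac{c}{\sqrt{Q_0^2+c^2}+\theta Q_0}.$$

Evaluating the integrals in (10) and (7) gives the equations $G_2=0$ and $G_1=zV$ of [9]. The quantity called $A$ there is $(\ell-\alpha j)/z$. So Theorems 2 and 3 contain both conjectures.

## 5. Proof of Theorem 4

By conjugation, we may assume that either $q=0$, or $q>0$ and $a\le b$.

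Let $\Gamma$ be the set of $(i_1,i_2)\in\mathbb R^2$ for which (6) has a solution. By Section 2, $\Gamma$ parametrises all limit states at all voltages.

For the initial value problem in (6), a variation $(\delta i_1,\delta i_2)$ produces $v=\delta\xi$, where

$$nv'=Y_2-XY_1,\qquad Y_k:=\delta i_k-i_km_kv,\qquad v(0)=0. \tag{11}$$

Variation of constants gives $\partial_{i_1}\xi(1)<0<\partial_{i_2}\xi(1)$. So $\Gamma$ is a smooth one-dimensional manifold, and at each point it has a tangent vector with $\delta i_1,\delta i_2>0$. For this vector, $v(1)=0$.

**Lemma 8.** For this tangent vector, $Y_1>0$ and $Y_2>0$ almost everywhere.

*Proof.* Put $X_*=\delta i_2/\delta i_1$. Since $m_1=Xm_2$, equation (11) reads $v'=F(s,v)$, where

$$nF(s,y)=\delta i_1\,(X_*-X)+m_2(i_1X^2-i_2)\,y. \tag{12}$$

If $q=0$, then $X\equiv1$, and $v(1)=0$ forces $X_*=1$. So $v\equiv0$ and the claim holds.

Now let $q>0$. Then $X=1$ outside the block and $X>1$ inside it. Inside the block, (6) is autonomous, so $\xi'=(i_2-Xi_1)/n$ has constant sign. By (4), $X$ is monotone there, in the direction opposite to $\xi$.

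*The sign of $v$.* For a positive integrating factor $Z$, the derivative $(Zv)'$ has the sign of $X_*-X$. Since $v(0)=v(1)=0$, we must have $X_*>1$, and $\{X>X_*\}$ must be a nonempty subinterval of the block.

Thus $Zv$ is nondecreasing before that subinterval, strictly decreasing on it, and nondecreasing after it. It is strictly increasing outside the block. Hence there is $s_0\in(\alpha,\beta)$ with

$$v>0\text{ on }(0,s_0),\qquad v<0\text{ on }(s_0,1),\qquad X(s_0)>X_* .$$

The substitution $s\mapsto1-s$, $i_k\mapsto-i_k$, $v\mapsto-v$, with $\delta i_k$ unchanged, preserves the equations and the $Y_k$. So it suffices to treat $(0,s_0)$. On this interval, $Y_k>0$ is automatic if $i_k\le0$.

We use two comparison rules for a constant $y$ on an interval $[s_1,s_2]$. Both follow by differentiating $Z(v-y)$.

* (C1) If $F(\cdot,y)\ge0$ and $v(s_1)\ge y$, then $v(s_2)\ge y$.
* (C2) If $F(\cdot,y)\le0$ and $v(s_1)<y$, then $v(s_2)<y$.

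**Case 1: $i_2\le Xi_1$ in the block.** Then $X$ is nondecreasing on $(0,s_0)$. If $i_1\le0$, then $i_2\le0$ and we are done. So let $i_1>0$.

Put $\theta_k=\delta i_k/(i_km_k)$, with the convention $\theta_2=+\infty$ if $i_2\le0$. On $(0,s_0)$, $\theta_1$ is nonincreasing and $\theta_2$ is nondecreasing. Fix $s_1\in(0,s_0)$ and let

$$y=\min\big(\theta_1(s_1),\theta_2(s_1)\big)>0.$$

We must show that $v(s_1)<y$.

If $y=\theta_1(s_1)$, then $\theta_1\le y\le\theta_2$ on $[s_1,s_0]$. By (11), $F(\cdot,y)\ge0$ there. Since $v(s_0)=0$, rule (C1) gives $v(s_1)<y$.

If $y=\theta_2(s_1)$, then $\theta_2\le y\le\theta_1$ on $[0,s_1]$. So $F(\cdot,y)\le0$ there, and (C2) gives $v(s_1)<y$.

**Case 2: $i_2>Xi_1$ in the block.** Then $X$ decreases in the block, so $X>X_*>1$ on $(\alpha,s_0]$. If $i_2\le0$, then $i_1<0$ and we are done. So let $i_2>0$. Then $i_2>X_*i_1$ and $i_2>i_1$. Put

$$\bar v=\frac{\delta i_2-\delta i_1}{i_2-i_1}>0 .$$

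For $k=1,2$,

$$\delta i_k-i_k\bar v=\frac{\delta i_1\,(i_2-X_*i_1)}{i_2-i_1}>0. \tag{13}$$

On $(0,\alpha)$ we have $m_k=1$ and $F(\cdot,\bar v)=0$. Hence $0\le v<\bar v$ on $[0,\alpha]$. Since $Y_k$ is affine in $v$ and $\delta i_k>0$, (13) gives $Y_1,Y_2>0$ on $(0,\alpha)$.

It remains to show that

$$v'<0\quad\text{on }(\alpha,s_0). \tag{14}$$

Indeed, (14) gives $m_2v<\bar v$ on that interval. Then $Y_2>0$ by (13), and $XY_1=Y_2-nv'>0$.

If $i_1\le0$, then (14) is immediate from (12). If $i_1>0$, normalise the tangent vector by $\delta i_1=i_1$, and put $\gamma=\sqrt{i_2/i_1}>1$. Then $\bar v=(X_*-1)/(\gamma^2-1)$ and

$$\frac{n}{i_1}F(s,y)=(X-\gamma)G(X)\,y-(X-X_*),\qquad G(X)=\frac{(a+b)(X+\gamma)}{a+bX}.$$

We have $G(1)=1+\gamma$. The function $G$ is decreasing, because $b\gamma>a$. This is the only use of the hypothesis $a\le b$.

Suppose first that $X_*\le\gamma$. Then $\bar v\le1/(1+\gamma)$, so $G(X)y<1$ for $0\le y\le\bar v$. For such $y$ and for $s\in(\alpha,s_0)$,

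$$(X-\gamma)G(X)\,y<X-X_* .$$

To see this, note that the left side is nonpositive if $X\le\gamma$, and is less than $X-\gamma$ otherwise. So $F(s,y)<0$. By (C2), $v$ stays below $\bar v$, and (14) follows.

Suppose next that $X_*>\gamma$. On $(\alpha,s_0]$, $F(s,y)$ has the sign of $y-\Theta(s)$, where

$$\Theta=\frac{X-X_*}{X-\gamma}\cdot\frac1{G(X)}>0 .$$

Both factors increase with $X$, so $\Theta$ decreases with $s$. If $v(s_1)\ge\Theta(s_1)$ for some $s_1\in(\alpha,s_0)$, then (C1) with $y=\Theta(s_1)$ gives $v(s_0)>0$, a contradiction. So $v<\Theta$, which is (14). ∎

**Monotonicity along $\Gamma$.** We have $\delta u_1'=-Y_1/p<0$ and $\delta u_2'=-Y_2/n<0$. The boundary values are $\delta u_k(0)=\sigma\,\delta V$ and $\delta u_k(1)=0$. Hence $\delta V>0$, and $0<\delta u_k<\sigma\,\delta V$ on $(0,1)$. By (5),

$$\sigma\,\delta\phi=\delta u_1-\frac\sigma am_1v=\frac{a\,\delta u_1+bX\,\delta u_2}{a+bX}.$$

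So $V$ is a local coordinate on $\Gamma$, and $0<\partial_V\phi<1$.

Let $\psi_k\in(0,1)$ be the average of $\partial_V\phi$ with weight $e^{z_k\phi}$. Differentiating (3) gives

$$\partial_V(z_kJ_k)=z_k^2D_k\,\frac{l_ke^{z_kV}(1-\psi_k)+r_k\psi_k}{\int_0^1e^{z_k\phi}}>0 .$$

**Global uniqueness.** The map $V:\Gamma\to\mathbb R$ is proper. To see this, suppose $V$ is bounded. Then the monotone functions $u_1,u_2$ are bounded, and so are $\xi$, $\ln p$ and $\ln n$. By (7), $i_1$ and $i_2$ are bounded. By Arzelà–Ascoli, limits of such points again solve (6).

A proper local diffeomorphism to $\mathbb R$ has the same finite number of preimages over every point. Over $V=E_+$, (7) forces $i_1=0$. Lemma 7, with $\rho=1/n$, then gives exactly one preimage. So $V:\Gamma\to\mathbb R$ is a diffeomorphism.

Finally, $I(V)$ is strictly increasing. By (3), it has the sign of $V$ when $|V|$ is large. So it has exactly one zero. ∎

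## 6. Proof of Theorem 5

Here $a=b=1$ and $\sigma=\frac12$. The curve $\Gamma$ and equations (11)–(12) make sense for every $Q$. They depend only on $(Q,\ell,r)$.

**Step 1: a criterion.** On the part of $\Gamma$ where $i_1,i_2>0$, we have $V>E_+$, so

$$\chi:=(\ell e^V-r)\,\frac{i_2}{i_1}>0 .$$

Take $D_3=1$, and put $L_0=D_1l_1+D_2l_2$ and $R_0=D_1r_1+D_2r_2$. By (3),

$$\sigma I=\frac{i_1}{\ell e^V-r}\,\big(L_0e^V+\chi-R_0\big). \tag{15}$$

Every pair $L_0,R_0>0$ can be realised with $l_1+l_2=l_3=\ell$ and $r_1+r_2=r_3=r$. Indeed, choose $D_1>0$ below both $L_0/\ell$ and $R_0/r$, and $D_2$ above both. The linear equations for $l_1,l_2,r_1,r_2$ then have positive solutions.

Suppose that $\delta V>0>\delta\chi$ at some point of this part of $\Gamma$. Then there are two nearby points with $V_1<V_2$ and $\chi_1>\chi_2>0$. Choose

$$L_0=\frac{\chi_1-\chi_2}{e^{V_2}-e^{V_1}},\qquad R_0=L_0e^{V_1}+\chi_1 .$$

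By (15), both $V_1$ and $V_2$ are reversal potentials. So it suffices to find a point with $\delta V>0>\delta\chi$.

**Step 2: construction.** We look for a point and a tangent vector with

$$i_2=16\,i_1>0,\qquad \delta i_1=i_1,\qquad \delta i_2=5\,i_1 .$$

In the variable $t$ given by $dt=i_1\,ds/n$, equations (6), (12) and (7) give

$$\frac{d\xi}{dt}=16-X,\qquad \frac{dv}{dt}=5-X+\frac{2(X^2-16)}{1+X}\,v, \tag{16}$$

$$V-E_+=2\int X\,dt,\qquad \delta V=2\int\Big(5-\frac{32v}{1+X}\Big)dt. \tag{17}$$

Any step function $X(t)\ge1$ on a finite interval $[0,t_1]$ arises in this way from a bounded $Q\ge0$. To see this, solve for $\xi$ with $\xi(0)=0$, and set

$$n=e^\xi X^{1/2},\qquad p=e^\xi X^{-1/2},\qquad Q=n-p,$$

$$i_1=\int_0^{t_1}n\,dt,\qquad s=\frac1{i_1}\int_0^tn\,dt,\qquad \ell=1,\qquad r=e^{\xi(t_1)} .$$

The chosen variation is tangent to $\Gamma$ exactly when the solution of (16) with $v(0)=0$ satisfies $v(t_1)=0$.

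For a parameter $\tau\ge\frac13$, use three successive layers.

| Layer | $X$ | $dv/dt$ | $v$ runs | Integrand of $\delta V/2$ |
|---|---|---|---|---|
| 1 | $4$ | $1$ | from $0$ to $\tau$ | $5-32v/5$ |
| 2 | $1$ | $4-15v$ | from $\tau$ to $1/3$ | $5-16v$ |
| 3 | $16$ | $-11+480v/17$ | from $1/3$ to $0$ | $5-32v/17$ |

In layers 2 and 3 we have $dv/dt\le-1$, so all three layers have finite length. The value of $\delta V$ depends continuously on $\tau$.

For $\tau=\frac13$, layer 2 is empty and the integrand is positive, so $\delta V>0$. For general $\tau$, layer 1 contributes $5\tau-16\tau^2/5$ to $\delta V/2$. Layer 2 contributes a nonpositive amount, and layer 3 contributes a constant. So $\delta V\to-\infty$ as $\tau\to\infty$.

Fix $\tau$ such that $0<\delta V<\frac14$. By (17), $V-E_+\ge8\tau\ge\frac83$. Therefore

$$\frac{\delta\chi}\chi=\frac{\delta V}{1-e^{E_+-V}}+\frac5{16}-1<\frac12-\frac{11}{16}<0 .$$

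**Step 3: passage to a step function.** Approximate $Q$ in $L^1$ by uniformly bounded nonnegative step functions vanishing near 0 and 1. Keep $\ell,i_1,i_2,\delta i_1$ fixed. For each approximation, define $r=e^{\xi(1)}$ from the initial value problem, and determine $\delta i_2$ by $v(1)=0$. This is possible because $\partial_{i_2}\xi(1)>0$.

By Gronwall's inequality, $\xi$ and its derivatives with respect to $i_1,i_2$ converge uniformly. Hence $r$, $\delta i_2$, $V$, $\delta V$ and $\delta\chi$ converge. The strict inequalities $\delta V>0>\delta\chi$ therefore persist, and Step 1 applies. ∎

## 7. Proof of Theorem 6

For $C=(C_1,\dots,C_N)$, write

$$\varrho_C(\phi)=\sum_kz_kC_ke^{-z_k\phi}+Q .$$

The Poisson equation is

$$-\varepsilon^2\phi''=\omega\,\varrho_C(\phi),\qquad\text{with }\phi(0)=V,\ \phi(1)=0\text{ if }\varepsilon>0. \tag{18}$$

**Uniform bounds.** By (3), $z_kJ_k$ has the sign of $V-z_k^{-1}\ln(r_k/l_k)$. So every reversal potential lies in the convex hull $\Lambda$ of the Nernst potentials $z_k^{-1}\ln(r_k/l_k)$.

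Choose a compact interval $\Delta\subset(0,\infty)$ containing all $r_k$ and all $l_ke^{z_kV}$ with $V\in\Lambda$. Let $\mathcal K$ be the closed convex set of pairs $(C,V)$ with $C:[0,1]\to\Delta^N$ continuous and $V\in\Lambda$. Each $C_k$ in (3) is monotone, so every zero-current state has $(C,V)\in\mathcal K$.

Both signs of valence occur. Hence there are constants $g_0>0$ and $\bar\phi\ge\max_\Lambda|V|$ such that, on $\mathcal K$,

$$\partial_\phi\varrho_C\le-g_0,\qquad \varrho_C(\bar\phi)<0<\varrho_C(-\bar\phi).$$

So (18) has a unique solution, and $|\phi|\le\bar\phi$. For $\varepsilon>0$ this follows from sub- and supersolutions and monotonicity. For $\varepsilon=0$ it holds pointwise.

For two data in $\mathcal K$, the maximum principle gives

$$\|\phi-\tilde\phi\|_\infty\le\text{const}\,\big(\|C-\tilde C\|_\infty+|V-\tilde V|\big), \tag{19}$$

with a constant independent of $\varepsilon\ge0$.

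**Proof of (a).** Given $(C,V)\in\mathcal K$, solve (18). With this $\phi$ held fixed, the sum $\sum z_kJ_k$ given by (3) is strictly increasing in the voltage. It has a unique zero $V^\sharp\in\Lambda$. Define $C^\sharp$ by (3) with voltage $V^\sharp$.

The map $(C,V)\mapsto(C^\sharp,V^\sharp)$ sends $\mathcal K$ into itself. It is continuous by (19). Its image is relatively compact, because the $C^\sharp$ are uniformly Lipschitz. Schauder's theorem gives a fixed point, which is a zero-current state.

**Proof of (b).** We proceed in three steps.

*Step 1: convergence.* Take zero-current states $(\phi_\nu,C_\nu,V_\nu,J_\nu)$ with $\varepsilon_\nu\to0$. By the uniform bounds, along a subsequence $(C_\nu,V_\nu,J_\nu)$ converges uniformly to some $(C,V,J)$. Let $\phi$ be the pointwise solution of $\varrho_C(\phi)=0$. We claim that $\phi_\nu\to\phi$ in $L^2$.

Take a smooth function $\zeta$ with $|\zeta|\le\bar\phi$, $\zeta(0)=V$ and $\zeta(1)=0$. Put $\zeta_\nu=\zeta+(V_\nu-V)(1-s)$. Testing (18) with $\phi_\nu-\zeta_\nu$ gives

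$$\int\omega\,\varrho_{C_\nu}(\phi_\nu)(\phi_\nu-\zeta_\nu)=\varepsilon_\nu^2\int\phi_\nu'(\phi_\nu'-\zeta_\nu')\ge-\frac{\varepsilon_\nu^2}4\|\zeta_\nu'\|_2^2 .$$

Since $\partial_\phi\varrho_{C_\nu}\le-g_0$, it follows that

$$g_0(\inf\omega)\,\|\phi_\nu-\zeta_\nu\|_2^2\le\|\omega\varrho_{C_\nu}(\zeta_\nu)\|_2\,\|\phi_\nu-\zeta_\nu\|_2+o(1).$$

Using $\varrho_C(\phi)=0$, we obtain

$$\limsup_\nu\|\phi_\nu-\zeta\|_2\le\text{const}\,\|\zeta-\phi\|_2,$$

with a constant independent of $\zeta$. Such functions $\zeta$ approximate $\phi$ in $L^2$, which proves the claim.

We can now pass to the limit in (3). The limit is a zero-current limit state, which is unique by Theorem 1 or 4. So the whole sequence converges to it.

*Step 2: nondegeneracy.* The linearisation of the zero-current limit problem at this state is

$$\begin{gathered}\sum_kz_ke^{-z_k\phi}(\delta C_k-z_kC_k\,\delta\phi)=0,\qquad \delta C_k'=-\frac{e^{z_k\phi}}{D_k}(\delta J_k+z_kJ_k\,\delta\phi),\\ \delta C_k(0)=z_kl_ke^{z_kV}\delta V,\qquad \delta C_k(1)=0,\qquad \sum_kz_k\,\delta J_k=0 .\end{gathered} \tag{20}$$

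We show that its only solution with $\delta\phi\in L^\infty$ is zero. Linearising the substitutions of Section 2 shows that $v=\delta\xi$ satisfies (11) with $v(1)=0$. The pair $(\delta i_1,\delta i_2)$ determines in turn $v$, $\delta u_1$, $\delta\phi$, $\delta V$, and then all $\delta J_k$ and $\delta C_k$.

In the setting of Theorem 1, $v(1)=\partial_J\xi(1)\,\delta J$. Lemma 7 gives $\delta J=0$, so the solution vanishes.

In the setting of Theorem 4, $(\delta i_1,\delta i_2)$ is tangent to $\Gamma$. So the solution is $\delta V$ times the $V$-derivative of the state. The last equation of (20) becomes $I'(V)\,\delta V=0$, and hence $\delta V=0$.

*Step 3: uniqueness.* Suppose there are two distinct zero-current states for each member of a sequence $\varepsilon_\nu\to0$. Mark the second by a tilde. By Step 1, both sequences converge to the same limit state.

Put $d_\nu=\|C_\nu-\tilde C_\nu\|_\infty$. By (2), (19) and (3), the differences of $V$, $\phi$, $J$ and $C'$ are all $O(d_\nu)$ in the supremum norm. In particular, $d_\nu>0$.

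Divide all differences by $d_\nu$ and pass to a subsequence. The quotients for $(C,V,J)$ converge uniformly to some $(\delta C,\delta V,\delta J)$ with $\|\delta C\|_\infty=1$. The quotients for $\phi$ converge weak-$*$ in $L^\infty$ to some $\delta\phi$.

By the mean value formula, the quotients satisfy linear equations whose coefficients are bounded and converge in $L^2$ to those of (20). The only additional term is $\varepsilon_\nu^2(\phi_\nu-\tilde\phi_\nu)''/d_\nu$ in (18), and it tends to zero in the sense of distributions. So the limit is a nonzero solution of (20). This contradicts Step 2. ∎

## 8. What remains open

We have not decided uniqueness for a block when three or more distinct valences occur, or when $N\ge3$ and $(b-a)q<0$. We have also not decided whether uniqueness for two species holds for every $\varepsilon>0$.
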